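\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmlower}{Theorem \ref{thm:lower}}
\newtheorem*{thmupper}{Theorem \ref{thm:upper}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\isigma}{\mathbf{I\Sigma}}
\newcommand{\ph}{\operatorname{PH}}
\newcommand{\ti}{\operatorname{TI}}
\newcommand{\feps}{F_{\varepsilon_0}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title[Shortest Proofs for the Paris-Harrington Principle]{The Shortest Proofs for Instances of the Paris-Harrington Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ph(k,m,n,N)$ say that every $k$-colouring of the $n$-element subsets of $\{0,\dots,N-1\}$ has a large homogeneous set with at least $m$ elements. Freund proved that $\exists_N\ph(k,n+1,n,N)$ has only extremely long proofs by $\Sigma_{n-2}$-induction when $k=10^{35(n-2)^2}$, and left open whether a constant number of colours suffices. We show that three colours suffice and that two do not. More generally, for all $k\geq2$ and $m>n\geq3$ we find the weakest fragment $\isigma_j$ (with $j\geq1$) in which $\exists_N\ph(k,m,n,N)$ has proofs of polynomial length. For the weaker fragments we determine the exact level of the shortest proof in the fast-growing hierarchy: with finitely many exceptions, its length lies between $F_\beta(km)$ and $F_{\beta+1}(km)$, for an explicit ordinal $\beta=\beta(k,m,n)$.
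\end{abstract}

\maketitle

We identify a number $N$ with $\{0,\dots,N-1\}$ and write $[X]^n$ for the set of $n$-element subsets of $X$. A set $H\subseteq X$ is homogeneous for a colouring of $[X]^n$ if all members of $[H]^n$ have the same colour. It is large if it is non-empty and $|H|\geq\min H$. Let $\ph(k,m,n,N)$ be the usual arithmetical formula which says that every colouring $[N]^n\to k$ has a large homogeneous set with at least $m$ elements. Paris and Harrington \cite{PH77} showed that $\forall_{k,m,n}\exists_N\ph(k,m,n,N)$ is true and independent of Peano Arithmetic. Each single instance is a true $\Sigma_1$-sentence, and hence provable in every fragment $\isigma_j$. The length of its proofs, however, depends on the fragment. We put
\begin{align*}
W(k,m,n)&:=\text{the least $N$ such that $\ph(k,m,n,N)$ holds},\\
L_j(k,m,n)&:=\text{the least length of an $\isigma_j$-proof of $\exists_N\ph(\overline k,\overline m,\overline n,N)$},
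\end{align*}
where length is the number of symbols. We assume $k\geq2$ and $m>n\geq3$ throughout.

The main theorem of Freund's paper \cite[Theorem 2.7]{Fre17}, stated there for G\"odel numbers, gives
\begin{equation}\label{eq:freund}
L_{n-2}(10^{35(n-2)^2},n+1,n)>\feps(n-3),\qquad L_{n-3}(8,n+1,n)>\feps(n-4)
\end{equation}
for large $n$. Freund also observes that $\isigma_{n-1}$ has proofs of primitive recursive size. He leaves open whether the bound for $\isigma_{n-2}$ holds with a constant number of colours, in particular with eight. We answer this question, with the optimal constant:
\begin{equation}\label{eq:three}
\parbox{0.85\textwidth}{For large $n$ we have $\feps(n-3)<L_{n-2}(3,n+1,n)<\feps(n-2)$. On the other hand, $L_{n-2}(2,m,n)$ is bounded by a polynomial in $m$.}
\end{equation}
This is a special case of a result about all instances. Define
\begin{equation*}
\theta=\theta(k,m,n):=\begin{cases}
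1&\text{if $k=2$ and $m=n+1$},\\
n-2&\text{if $k=2$ and $m\geq n+2$},\\
n-1&\text{if $k\geq3$}.
\end{cases}
\end{equation*}
Theorem \ref{thm:main} says that $L_\theta(k,m,n)$ is bounded by a polynomial in $k+m$, and that there is an explicit ordinal $\beta=\beta(k,m,n)$ for which all but finitely many triples $(k,m,n)$ satisfy
\begin{equation}\label{eq:exact}
F_\beta(km)<L_j(k,m,n)<F_{\beta+1}(km)\qquad\text{whenever $1\leq j<\theta$}.
\end{equation}
For the instances with $m=n+1$ and $k\geq3$ the ordinal $\beta_n=\beta(k,n+1,n)$ is given by
\begin{equation*}
\beta_3=\omega^{k-2}\cdot(k-1),\qquad\beta_{n+1}=\omega^{\beta_n}\cdot(k-1).
\end{equation*}
One consequence is that the first bound in (\ref{eq:freund}) can be raised to $\feps(n-2)$, and that $n$ is the least number of colours for which the raised bound holds.

Let us describe the earlier work on which we build. The passage from large witnesses to long proofs by way of reflection is the method of \cite{Fre17}. We use Freund's uniform characterization of reflection \cite{Fre15}, but we do not need slow provability. Our short proofs come from Gentzen's construction \cite{Gen43}, of which Freund and Pakhomov \cite{FP20} gave a polynomial version in full Peano Arithmetic.

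The combinatorial input to (\ref{eq:freund}) is due to Ketonen and Solovay \cite{KS81}. Their reduction to eight colours raises the arity by one, which explains the weaker fragment in the second inequality. Quinsey \cite[Chapter VII]{Qui80} showed that $\forall_n\exists_N\ph(3,n+1,n,N)$ is already independent of Peano Arithmetic. He also obtained independence with two colours, for a variant in which the coloured interval does not begin at zero. Further lower bounds through colourings of ordinals are in \cite{LN92,BK06,KPW07}, and colourings of pairs are treated in \cite{EM81}. Our colourings adapt the stepping-up method of Erd\H os, Hajnal and Rado \cite{EHR65}. Our upper bounds assign ordinals to the trees of Erd\H os and Rado \cite{ER52}, as in \cite{KS81}. The new point is that we follow the numbers below $m$ through both constructions, without losing a colour or a unit of arity. This makes the two bounds meet.

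The paper is organized as follows. Section \ref{sect:witnesses} relates $L_j$ to $W$ and provides short proofs of transfinite induction. In Section \ref{sect:main} we define $\beta$ and deduce the main theorem from a lower and an upper bound on $W$. These bounds are proved in Sections \ref{sect:lower} and \ref{sect:upper}, which are independent of each other.

\section{Proof Lengths and the Size of Witnesses}\label{sect:witnesses}

We work with a standard Hilbert calculus over a finite alphabet. The formula $\ph$ is $\Delta_1$ in $\isigma_1$. Ordinals below $\varepsilon_0$ are represented by their Cantor normal forms, and $\oplus$ is the natural sum. Put $\omega_0^\gamma=\gamma$, $\omega_{i+1}^\gamma=\omega^{\omega_i^\gamma}$ and $\omega_i=\omega_i^1$. Fundamental sequences are as in \cite{Fre17}. Thus $\{\gamma+1\}(x)=\gamma$, and if the displayed power is the last term of the normal form then
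\begin{equation*}
\{\mu+\omega^{\nu+1}\}(x)=\mu+\omega^\nu\cdot(x+1),\qquad\{\mu+\omega^\nu\}(x)=\mu+\omega^{\{\nu\}(x)}\quad\text{($\nu$ a limit)}.
\end{equation*}
The fast-growing and the Hardy hierarchy are defined by
\begin{alignat*}{3}
F_0(x)&=x+1,\qquad&F_{\gamma+1}(x)&=F_\gamma^{x+1}(x),\qquad&F_\lambda(x)&=F_{\{\lambda\}(x)}(x),\\
h_0(x)&=x,&h_{\gamma+1}(x)&=h_\gamma(x+1),&h_\lambda(x)&=h_{\{\lambda\}(x)}(x),
\end{alignat*}
where $\lambda$ is a limit and exponents denote iteration. One sets $\feps(x)=F_{\omega_{x+1}}(x)$.

The following facts are standard (see \cite{FW98}). The functions $F_\gamma$ and $h_\gamma$ are monotone, with $F_\gamma(x)>x$ and $h_\gamma(x)\geq x$. We have $h_{\omega^\gamma}=F_\gamma$, and $h_{\gamma+\eta}=h_\gamma\circ h_\eta$ if no term of $\gamma$ is absorbed in the sum $\gamma+\eta$. Every primitive recursive function is bounded by some $F_a$ with $a<\omega$, applied to the maximum of $1$ and the arguments.

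As in \cite{BCW94} we control ordinals by a norm. Ours is given by $\nm0=0$ and
\begin{equation*}
\nm{\omega^{\gamma_1}+\dots+\omega^{\gamma_l}}=l+\max_i\nm{\gamma_i}\qquad\text{for $\gamma_1\geq\dots\geq\gamma_l$}.
\end{equation*}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\roman*)]
\item We have $\nm{\{\gamma\}(x)}\leq\nm\gamma+x$ for $\gamma>0$.
\item Let $\eta<\gamma$, and assume that all coefficients in the hereditary normal form of $\eta$ are at most $x$ (which holds if $\nm\eta\leq x$). Then
\[F_\eta(x)\leq F_{\eta+1}(x)\leq F_\gamma(x)\quad\text{and}\quad h_\eta(x)\leq h_\gamma(x).\]
If $\gamma$ is a limit then $\eta<\{\gamma\}(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate by induction on $\gamma$. For the last claim of (ii) write $\gamma=\mu+\omega^\nu$ as above. We may assume $\eta=\mu+\eta'$ with $0<\eta'<\omega^\nu$. If $\nu=\nu'+1$ then $\eta'<\omega^{\nu'}\cdot(x+1)$. If $\nu$ is a limit then the leading exponent of $\eta'$ is below $\{\nu\}(x)$, by induction. The remaining inequalities now follow by induction on $\gamma$.
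\end{proof}

The next result is a version of \cite[Proposition 1.3]{Fre17} that is uniform in the fragment.

\begin{proposition}\label{prop:transfer}
There is a number $a$ such that for all $j\geq1$ and all $(k,m,n)$ we have
\begin{equation*}
L_j\leq F_a(\max\{km,W\})\qquad\text{and}\qquad W\leq F_{\omega_j+a}(\max\{j,km,L_j\}).
\end{equation*}
\end{proposition}
\begin{proof}
The first inequality holds because $\Sigma_1$-completeness is established by a primitive recursive construction of proofs.

For the second we use \cite[Proposition 3.1]{Fre17}, proved in \cite{Fre15}: the theory $\isigma_1$ shows that, for all $j\geq1$, the totality of $F_{\omega_j}$ implies uniform $\Sigma_1$-reflection over $\isigma_j$. Here the graph of $F_{\omega_j}$ is $\Delta_1$, uniformly in $j$. Add a function symbol $f$ to the language. Then $\isigma_1(f)$ proves that for all $j\geq 1$ and $p,k,m,n$ there is a $z$ with
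\begin{equation*}
F_{\omega_j}(z)=f(z)\,\land\,\text{``$p$ is an $\isigma_j$-proof of $\exists_N\ph(\overline k,\overline m,\overline n,N)$''}\to\ph(k,m,n,z).
\end{equation*}
Indeed, either the first conjunct fails for some $z$, or $F_{\omega_j}$ is total and reflection applies.

By the relativized form of Parsons' theorem (see \cite[Section 5]{AF98}), such a $z$ is computed from $j,p,k,m,n$ by a fixed functional, built from $f$ and the initial functions by composition and primitive recursion. Substitute $F_{\omega_j}$ for $f$. The functional then yields a witness for $\ph$ whenever $p$ is a proof as described. Each composition and each recursion raises the index of a bounding function $F_{\omega_j+i}$ by a fixed finite amount. So the witness is bounded by $F_{\omega_j+a}$ at the maximum of the arguments, where $a$ does not depend on $j$. Finally, the code of a proof is primitive recursively bounded in its length, and this is absorbed by increasing $a$.
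\end{proof}

To obtain short proofs we carry out Gentzen's construction inside the fragments.

\begin{proposition}\label{prop:gentzen}
For $j,r\geq1$ the theory $\isigma_j$ proves transfinite induction up to $\omega_j^r$ for $\Pi_1$-classes, by a proof of length polynomial in $j+r$.
\end{proposition}
\begin{proof}
Let $U_1(e,x)$ be a universal $\Pi_1$-formula and put
\[U_{i+1}(e,x):\equiv\forall_y(\pi_1(y)=x\to\neg U_i(e,y)),\]
where $\pi_1$ is the first projection of the Cantor pairing. Since $U_i$ occurs only once in $U_{i+1}$, the formula $U_i$ has polynomial length. It is equivalent to a prenex $\Pi_i$-formula, by a proof of polynomial length. An \emph{$i$-class} is a class $\{x\mid U_i(e,x)\}$.

Let $C_i$ be the sentence which states the following: the $i$-classes include the $\Delta_1$-classes; they are closed under binary unions and intersections, universal quantification and preimages under total $\Sigma_1$-functions; and every $i$-class and its complement are $(i+1)$-classes. The theory $\isigma_1$ proves $C_1$. The implication $C_i\to C_{i+1}$ is proved by pairing quantifiers. This is one fixed derivation with a predicate letter in the place of $U_i$, and it uses no induction for formulas with that letter. By substitution, $C_1,\dots,C_{j+1}$ have $\isigma_1$-proofs of length polynomial in $j$. For $i\leq j$, induction for $i$-classes follows from a single $\Sigma_j$-induction axiom, by the usual reversal argument.

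Let $\ti_i(\gamma)$ say that every progressive $i$-class contains all ordinals below $\gamma$. We claim that $C_i$, $C_{i+1}$ and induction for $i$-classes yield
\begin{equation}\label{eq:jump}
\forall_\gamma(\ti_{i+1}(\gamma)\to\ti_i(\omega^\gamma)).
\end{equation}
Given a progressive $i$-class $A$, form the $i$-class $A^*=\{\xi\mid\forall_{\eta<\xi}\,\eta\in A\}$ and the $(i+1)$-class $J=\{\gamma\mid\forall_\xi(\xi\in A^*\to\xi+\omega^\gamma\in A^*)\}$. We have $0\in J$ since $A$ is progressive. Suppose that $\gamma>0$, that all $\gamma'<\gamma$ lie in $J$, and that $\xi\in A^*$. Induction on $t$ gives $\xi+\omega^{\gamma'}\cdot t\in A^*$ for all $\gamma'<\gamma$, and hence $\xi+\omega^\gamma\in A^*$. So $J$ is progressive. Now $\ti_{i+1}(\gamma)$ yields $\gamma\in J$ and thus $\omega^\gamma\in A^*$. Again this is a fixed derivation into which $U_i$ is substituted.

Finally, $\ti_{j+1}(r)$ follows from $\ti_{j+1}(0)$ by $r$ applications of the trivial implication $\ti_{j+1}(\gamma)\to\ti_{j+1}(\gamma+1)$. Applying (\ref{eq:jump}) for $i=j,\dots,1$ gives $\ti_1(\omega_j^r)$.
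\end{proof}

\section{The Length of the Shortest Proofs}\label{sect:main}

From now on we write $d:=m-n\geq1$. Recall that every limit ordinal has the form $\omega\cdot\eta$, and that $2^{\omega\cdot\eta}=\omega^\eta$. In particular $2^\rho=\omega^\rho$ if all exponents in the normal form of $\rho$ are infinite.

\begin{definition}\label{def:beta}
For $j\geq2$ and $j\leq s<j+d$ we define limit ordinals $\rho_j(s)$, together with auxiliary ordinals $\lambda_{j+1}(s)$, by
\begin{align*}
\rho_2(s)&:=\omega^{k-1}\cdot(kd+1-s),\\
\lambda_{j+1}(s)&:=2^{\rho_j(s)},\qquad\lambda_{j+1}(j+d):=0,\\
\rho_j(s)&:=\lambda_j(j-1)\cdot(k-1)+\lambda_j(s)\qquad\text{for $j\geq3$}.
\end{align*}
The triple $(k,m,n)$ is \emph{hard} if $\theta\geq2$, that is, if $k\geq3$ or if $k=2$, $d\geq2$ and $n\geq4$. For a hard triple we define $\beta=\beta(k,m,n)$ by
\begin{equation*}
\omega^\beta=\begin{cases}\lambda_n(n-1)&\text{if $k\geq3$},\\ \lambda_n(n)&\text{if $k=2$}.\end{cases}
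\end{equation*}
\end{definition}

For $d=1$ and $k\geq3$ this is the recursion from the introduction.

\begin{lemma}\label{lem:beta}
\begin{enumerate}[label=(\roman*)]
\item We have $\lambda_n(n-1)\cdot k<\omega_\theta^{km}$.
\item For a hard triple, $\beta$ is a limit with $\beta\geq\omega_{\theta-1}\cdot2$ and $\nm{\omega^\beta}\leq km$.
\item For $k\geq3$ we have $\omega_{n-3}^{\omega^{k-2}\cdot(k-1)}\leq\beta<\omega_{n-2}^{k-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The non-zero ordinals $\lambda_j(s)$ are powers of $\omega$. Starting from $\lambda_3(s)=\omega^{\omega^{k-2}\cdot(kd+1-s)}$, induction on $j$ shows that they satisfy
\begin{alignat*}{2}
&\omega_{j-2}^{\omega^{k-2}\cdot(k-1)}\leq\lambda_j(s)<\omega_{j-1}^{k-1}\qquad&&\text{if $k\geq3$},\\
&\lambda_j(s)<\omega_{j-2}^{2d}&&\text{if $k=2$},\\
&\omega_{j-2}^2\leq\lambda_j(s)&&\text{if $k=2$, $d\geq2$ and $j\geq4$},\\
&\lambda_j(s)=\omega&&\text{if $k=2$ and $d=1$}.
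\end{alignat*}
For the third line with $j=4$ note that $\rho_3(s)\geq\lambda_3(2)\geq\omega^3$. This gives (i), (iii) and the lower bound in (ii). For a hard triple all exponents in the normal form of any $\rho_{n-1}(s)$ are at least $2$, so $\beta$ is a limit. Finally, $\nm{\lambda_3(s)}\leq kd+k$. The ordinal $\rho_j(s)$ with $j\geq3$ has at most $k$ terms, so each step of the recursion raises the maximal norm of the $\lambda_j(s)$ by at most $k$. Hence $\nm{\omega^\beta}\leq kd+k+k(n-3)\leq km$.
\end{proof}

The following two results will be proved in Sections \ref{sect:lower} and \ref{sect:upper}.

\begin{thmlower}
All but finitely many hard triples satisfy $W>F_\beta(2km)$.
\end{thmlower}

\begin{thmupper}
\begin{enumerate}[label=(\alph*)]
\item The theory $\isigma_1$ proves, for all $k\geq2$ and $m>n\geq3$: if $\exists_N\ph(k,m,n,N)$ fails, then a certain primitive recursive function (with parameters $k,m,n$) is an infinite descending sequence below $\lambda_n(n-1)\cdot k$.
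\item All but finitely many hard triples satisfy $W\leq F_\beta^{k+2}(km)$.
\end{enumerate}
\end{thmupper}

Granting them, we can prove the main result.

\begin{theorem}\label{thm:main}
Let $(k,m,n)$ range over the triples with $k\geq2$ and $m>n\geq3$.
\begin{enumerate}[label=(\alph*)]
\item The length $L_\theta(k,m,n)$ is bounded by a fixed polynomial in $k+m$.
\item For all but finitely many triples, and for all $j$ with $1\leq j<\theta$, we have
\[F_\beta(km)<L_j(k,m,n)<F_{\beta+1}(km).\]
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The complement of the range of an infinite descending primitive recursive sequence is a progressive $\Pi_1$-class. Lemma \ref{lem:beta}(i) is provable in $\isigma_1$, uniformly in the parameters. So by Theorem \ref{thm:upper}(a) there is a single $\isigma_1$-proof of
\[\forall_{k\geq2}\forall_{m>n\geq3}\bigl(\ti_1(\omega_\theta^{km})\to\exists_N\ph(k,m,n,N)\bigr).\]
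Instantiate it and apply Proposition \ref{prop:gentzen} with $j=\theta$ and $r=km$.

(b) Only hard triples are concerned. Put $x=km$. Discarding finitely many triples, we may assume that the two bounds on $W$ hold and that $x$ exceeds the constant $a$ of Proposition \ref{prop:transfer}. Then Lemma \ref{lem:basic} gives
\[L_j\leq F_a(F_\beta^{k+2}(x))\leq F_\beta^{k+3}(x)<F_\beta^{x+1}(x)=F_{\beta+1}(x).\]
Now suppose $L_j\leq F_\beta(x)$. Put $\gamma=\{\beta\}(x)$, so that $F_\beta(x)=F_\gamma(x)$ and $\nm\gamma\leq2x$. We have $\omega_j+a<\omega_{\theta-1}\cdot2\leq\beta$, and hence $\omega_j+a<\gamma$ by Lemma \ref{lem:basic}(ii). Since $j<x$, Proposition \ref{prop:transfer} and Lemma \ref{lem:basic}(ii) yield
\[W\leq F_{\omega_j+a}(F_\gamma(x))\leq F_\gamma^2(x)\leq F_{\gamma+1}(2x)\leq F_\beta(2x).\]
This contradicts Theorem \ref{thm:lower}.
\end{proof}

Proposition \ref{prop:transfer} remains true, with the same proof, if $L_j$ denotes the least G\"odel number of a proof. So the same holds for part (b) of the theorem. Only the finite set of exceptions depends on such choices. Claim (\ref{eq:three}) follows from part (a) and the next result.

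\begin{corollary}\label{cor:eps}
For all sufficiently large $n$ we have
\begin{alignat*}{2}
\feps(n-3)&<L_{n-2}(k,n+1,n)<\feps(n-2)\qquad&&\text{if $3\leq k<n$},\\
\feps(n-2)&<L_{n-2}(k,n+1,n)&&\text{if $k\geq n$}.
\end{alignat*}
\end{corollary}
\begin{proof}
We combine Theorem \ref{thm:main}(b) with Lemmas \ref{lem:basic}(ii) and \ref{lem:beta}. From $\beta>\omega_{n-2}$ we get $F_\beta(km)\geq F_{\omega_{n-2}}(n-3)=\feps(n-3)$. If $k<n$ then $\beta<\gamma:=\omega_{n-2}^{n-2}$, and $km<n^2\leq F_\gamma(n-2)$ for large $n$. Therefore
\[F_{\beta+1}(km)\leq F_\gamma(km)\leq F_{\gamma+1}(n-2)\leq F_{\omega_{n-1}}(n-2)=\feps(n-2).\]
If $k\geq n$ then $\beta\geq\gamma':=\omega_{n-3}^{\omega^{n-2}\cdot(n-1)}$. Two steps along fundamental sequences lead from $\omega_{n-1}$ to $\gamma'$, so that $\feps(n-2)=F_{\gamma'}(n-2)\leq F_\beta(km)$.
\end{proof}

\section{Colourings without Large Homogeneous Sets}\label{sect:lower}

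Fix a hard triple. Colours are residues modulo $k$. We first colour finite sets of ordinals and then transfer the colouring to numbers along a descending sequence.

\begin{definition}\label{def:system}
Let $j\geq3$ and $j-1\leq s<j+d$. Let $c$ colour all subsets of an ordinal $\Lambda$ that have at most $j$ elements. A finite set $H\subseteq\Lambda$ is \emph{$t$-uniform} if $c$ is constant on the subsets $Y\subseteq H$ with $j-t\leq|Y|\leq j$. We call $c$ a \emph{$(j,s)$-system on $\Lambda$ with defect $C$} if the following holds:
\begin{enumerate}[label=(\Alph*)]
\item If $H$ is finite and non-empty and $c$ is constant on $[H]^j$, then $|H|\leq\nm{\max H}+C$.
\item For $1\leq t\leq s$ there is no $t$-uniform set with $j+d-t$ elements.
\end{enumerate}
The system is \emph{flat} if every singleton has the colour $c(\emptyset)$.
\end{definition}

Condition (B) says that no homogeneous set of size $j+d$ is created when up to $s$ indistinguishable new points are adjoined. These points will be the small numbers. Adding a constant to $c$ preserves all conditions.

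A set $Y$ \emph{splits} if $c(Y\setminus\{\alpha\})\neq c(Y)$ for some $\alpha\in Y$. We will repeatedly use the following observation, which holds because $\min\{j,j+d-t\}-1\geq j-t$ for $t\geq1$:
\begin{equation}\label{eq:split}
\parbox{0.85\textwidth}{If $H$ is $t$-uniform and $|H|=j+d-t$, then no subset of $H$ with $\min\{j,|H|\}$ elements splits.}
\end{equation}
For $k=2$ and $j=3$ we also need an auxiliary property:
\begin{equation}\tag{$*$}
\parbox{0.85\textwidth}{If $|D|\geq2$ and all pairs and triples from $D$ have one colour, different from $c(\{\min D\})$, then $|D|\leq d$.}
\end{equation}

For $\alpha>\alpha'$ let $\Delta(\alpha,\alpha')$ be the largest exponent at which the normal forms of $\alpha$ and $\alpha'$ have different coefficients. Given $H=\{\alpha_0>\dots>\alpha_l\}$ we always write $\delta_i=\Delta(\alpha_{i-1},\alpha_i)$. The set $H$ is \emph{falling} if $\delta_1>\dots>\delta_l$, which includes the cases $l=0,1$. We then put $\Delta H=\{\delta_1,\dots,\delta_l\}$. A non-empty set that is not falling is \emph{rising} if $\delta_1\leq\delta_2$, and \emph{turning} otherwise. A \emph{valley} is a pattern $\delta_i>\delta_{i+1}\leq\delta_{i+2}$. A sequence without valleys has the form $\delta_1\leq\dots\leq\delta_a>\dots>\delta_l$.

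\begin{lemma}\label{lem:delta}
\begin{enumerate}[label=(\roman*)]
\item If $\delta_1\leq\dots\leq\delta_a$ then $a+\nm{\delta_a}\leq\nm{\alpha_0}$.
\item If $H$ is falling then every subset of $\Delta H$ has the form $\Delta Y$ for a falling set $Y\subseteq H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $\delta$ occurs $r$ times among $\delta_1,\dots,\delta_a$. The coefficient of $\omega^\delta$ is unchanged before the first of these steps and drops at each of them. So it is at least $r$ in $\alpha_0$. Thus $\alpha_0$ has at least $a$ terms, one of which is $\omega^{\delta_a}$.

(ii) We have $\Delta(\alpha_{i-1},\alpha_{i'})=\delta_i$ for $i'\geq i$. Given indices $i_1<\dots<i_r$, take $Y=\{\alpha_{i_1-1},\dots,\alpha_{i_r-1},\alpha_l\}$.
\end{proof}

We begin with arity three.

\begin{lemma}\label{lem:base}
Let $2\leq s\leq d+1$. Consider numbers $e_0,\dots,e_{k-1}\leq d$ with $e_0=d+1-s$, and let $r$ be their sum. There is a flat $(3,s)$-system on $\omega^{\omega^{k-2}\cdot r}$ with defect $d+1$. If $k=2$ and $e_1=d-1$ then it satisfies $(*)$.
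\end{lemma}
\begin{proof}
Divide $\omega^{k-2}\cdot r$ into $r$ consecutive blocks of type $\omega^{k-2}$. Label them by colours, using $\kappa$ exactly $e_\kappa$ times, and let $\ell(\delta)$ be the label of the block that contains $\delta$. Sets with at most one element get colour $0$. Put
\begin{equation*}
c(\{\alpha_0,\alpha_1\})=\ell(\delta_1),\qquad
c(\{\alpha_0,\alpha_1,\alpha_2\})=\begin{cases}\ell(\delta_1)+1&\text{if $\delta_1\leq\delta_2$},\\ \ell(\delta_2)+2+\Delta(\delta_1,\delta_2)&\text{if $\delta_1>\delta_2$}.\end{cases}
\end{equation*}
In the last case we have $0\leq\Delta(\delta_1,\delta_2)\leq k-2$. So the colour differs from $\ell(\delta_2)+1$, and it equals $\ell(\delta_2)$ precisely if $\delta_1$ and $\delta_2$ lie in different blocks.

For (A), let all triples from $H$ have colour $\kappa$, and assume $l\geq1$. There is no valley, by the previous sentence. So $\delta_1\leq\dots\leq\delta_a>\dots>\delta_l$ for some $a$. A step $\delta_i>\delta_{i+1}$ changes the block if and only if $\ell(\delta_{i+1})=\kappa$. Hence at most $d$ steps change the block, and after the first of them all steps do. The earlier steps take place in the block of $\delta_a$. They have the same value $\Delta(\delta_i,\delta_{i+1})$, so they all lower the same coefficient, and there are at most $\nm{\delta_a}$ of them. By Lemma \ref{lem:delta}(i) we get $|H|=l+1\leq a+\nm{\delta_a}+d+1\leq\nm{\alpha_0}+d+1$.

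Now let all pairs and triples from $H$ have colour $\kappa$. Then each $\delta_i$ has label $\kappa$. So $H$ is falling and the $\delta_i$ lie in different blocks, which gives $|H|\leq e_\kappa+1$. This proves (B) for $t=1$, as well as the claim about $(*)$. If $H$ is $t$-uniform with $2\leq t\leq s$, then singletons are involved and $\kappa=0$. Thus $|H|\leq d+2-s<3+d-t$.
\end{proof}

The next two lemmas correspond to the two operations in Definition \ref{def:beta}. Note that the ordinal $0$ carries a flat $(j,s)$-system for every $s<j+d$.

\begin{lemma}\label{lem:sum}
Let $j\leq s<j+d$. Suppose that we have a flat $(j,j-1)$-system on $\Lambda$ and a flat $(j,s)$-system on $\Lambda'$, both with defect $C$. Then there is a $(j,s)$-system on $\Lambda\cdot(k-1)+\Lambda'$ with defect $C+k(j+d)$. It satisfies $(*)$ if the given systems do.
\end{lemma}
\begin{proof}
Let $I_1,\dots,I_{k-1}$ be the copies of $\Lambda$ and let $I_0$ be the copy of $\Lambda'$. Transport the given systems to these intervals, and add constants so that the singletons in $I_\kappa$ have colour $\kappa$. Put $c(\emptyset)=0$. If $Y$ meets several intervals, let $Z$ be its part in the lowest of them and define, by recursion on $|Y|$,
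\begin{equation*}
c(Y)=\begin{cases}c(Z)&\text{if $|Y\setminus Z|=1$},\\ c(Y\setminus\{\min Y\})+1&\text{otherwise}.\end{cases}
\end{equation*}

For (A), let $c$ be constant on $[H]^j$. Translation of ordinals does not decrease norms, so the part of $H$ in the interval of $\max H$ has at most $\nm{\max H}+C$ elements. Let $Z$ be the part of $H$ in a lower interval. For $Z'\in[Z]^{j-1}$ we have $c(Z')=c(Z'\cup\{\max H\})$. Hence $Z$ is $1$-uniform and $|Z|<j+d-1$. This gives (A).

For (B), let $H$ be $t$-uniform with $|H|=j+d-t$ and $t\leq s$. We cannot have $H\subseteq I_0$, because the system on $I_0$ is flat. If $H\subseteq I_\kappa$ with $\kappa\neq0$, then singletons and $\emptyset$ have different colours. So $t\leq j-1$, which contradicts (B) for $I_\kappa$. Thus $H$ meets several intervals. It then has singletons of different colours, so that $t\leq j-2$ and $|H|\geq3$. Let $Z$ be its part in the lowest interval. If $|H\setminus Z|\geq2$, choose a subset of size $\min\{j,|H|\}$ that meets $Z$ and has at least two elements outside $Z$. It splits, contrary to (\ref{eq:split}). If $|H\setminus Z|=1$ then the first clause shows that $Z$ is $(t+1)$-uniform. Since $|Z|=j+d-(t+1)$ and $t+1\leq j-1$, this contradicts (B) for the interval of $Z$.

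Finally, if $D$ meets several intervals then $c(\{\max D,\min D\})=c(\{\min D\})$. So $(*)$ only concerns sets within a single interval.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $c$ be a $(j,s)$-system on $\Lambda$ with defect $C$, where $j\leq s<j+d$. Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $k\geq3$;
\item $k=2$, $d\geq2$ and $j\geq4$;
\item $k=2$, $j=3$ and $c$ satisfies $(*)$.
\end{enumerate}
Then there is a flat $(j+1,s)$-system $c'$ on $\omega^\Lambda$ with defect $C+j$.
\end{lemma}
\begin{proof}
Put $c'(\emptyset)=c(\emptyset)$ and, by recursion on $|Y|$,
\begin{equation*}
c'(Y)=\begin{cases}c(\Delta Y)&\text{if $Y$ is falling},\\ c'(Y\setminus\{\min Y\})+1&\text{if $Y$ is rising},\\ c'(Y\setminus\{\max Y\})+2&\text{if $Y$ is turning}.\end{cases}
\end{equation*}
There is one exception: in case (ii), a set with $|Y|\geq4$ gets colour $|Y|$ if it is rising and colour $|Y|+1$ if it is turning. Clearly $c'$ is flat.

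For (A), let $c'$ be constant on $[H]^{j+1}$. We may assume $l\geq j$. Put $l'=l-j+2$. Suppose that $\delta_i>\delta_{i+1}\leq\delta_{i+2}$ is a valley with $i+2\leq l'$, and let $M=\{\alpha_i,\dots,\alpha_{i+j-1}\}$. Then $M\cup\{\alpha_{i-1}\}$ is turning and $M\cup\{\alpha_{i+j}\}$ is rising. Their colours are $c'(M)+2$ and $c'(M)+1$, or $j+2$ and $j+1$ in case (ii). This is impossible, so $\delta_1\leq\dots\leq\delta_a>\dots>\delta_{l'}$ for some $a$. By Lemma \ref{lem:delta}(ii) the colouring $c$ is constant on $[\{\delta_a,\dots,\delta_{l'}\}]^j$. Hence $l'-a+1\leq\nm{\delta_a}+C$, and Lemma \ref{lem:delta}(i) yields $|H|=l'+j-1\leq\nm{\alpha_0}+C+j$.

For (B), suppose that $H$ is $t$-uniform for $c'$, with $|H|=j+1+d-t$ and $t\leq s$. If $H$ is falling then $\Delta H$ is $t$-uniform for $c$, by Lemma \ref{lem:delta}(ii), and has $j+d-t$ elements. This is excluded. So $H$ contains three consecutive elements that form a rising triple. Extending them, we find a set $Y\subseteq H$ of $p:=\min\{j+1,|H|\}$ consecutive elements that is not falling. By (\ref{eq:split}) no subset of $H$ with $p$ elements splits.

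\emph{Case (i):} Every set that is rising or turning splits, so we have a contradiction.

\emph{Case (ii):} Rising triples split, so $p\geq4$. Suppose $p\geq5$. If $Y$ is rising then so is $Y\setminus\{\min Y\}$. If $Y$ is turning then so is one of $Y\setminus\{\min Y\}$ and $Y\setminus\{\max Y\}$. Either way $Y$ splits. Thus $p=4$. As $j+1\geq5$ we get $|H|=4$ and $j+1-t=4-d\leq2$. So all pairs and triples from $H$ have the same colour. But $H$ contains a rising triple, which splits.

\emph{Case (iii):} Rising sets split. So $p=4$ and $H$ has no rising subset of size four, which forces $\delta_1>\dots>\delta_{l-1}\leq\delta_l$. The triple $\{\alpha_{l-2},\alpha_{l-1},\alpha_l\}$ has colour $\kappa:=c(\{\delta_{l-1}\})+1$, while the pair $\{\alpha_{l-2},\alpha_{l-1}\}$ has colour $\kappa-1$. Hence $t=1$ and $l=d+2$. By Lemma \ref{lem:delta}(ii), all pairs and triples from $D=\{\delta_1,\dots,\delta_{l-1}\}$ have colour $\kappa$ under $c$. Since $|D|=d+1$ this contradicts $(*)$.
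\end{proof}

\begin{proposition}\label{prop:system}
There is a flat $(n,s)$-system on $\omega^\beta$ with defect $2kmn$, where $s=n-1$ if $k\geq3$ and $s=n$ if $k=2$.
\end{proposition}
\begin{proof}
We construct flat $(j,s)$-systems on the ordinals $\lambda_j(s)$, for $j\geq3$ if $k\geq3$ and for $j\geq4$ if $k=2$.

For $k\geq3$ we start with Lemma \ref{lem:base}, taking $e_\kappa=d$ for $\kappa\neq0$. For $k=2$ we take $e_1=d-1$ and obtain flat $(3,s)$-systems with $(*)$ on $\omega^{2d-s}$, for $2\leq s\leq d+1$. Lemma \ref{lem:sum} gives $(3,s)$-systems with $(*)$ on $\Lambda=\omega^{2d-2}+\omega^{2d-s}$ for $3\leq s\leq d+2$, where the second summand is omitted if $s=d+2$. We have $\omega\cdot\Lambda=\rho_3(s)$. So Lemma \ref{lem:lift}(iii) gives flat $(4,s)$-systems on $\omega^\Lambda=\lambda_4(s)$.

In the step from $j$ to $j+1$, Lemma \ref{lem:sum} gives a $(j,s)$-system on $\rho_j(s)$. All exponents of this ordinal are infinite, so $\omega^{\rho_j(s)}=\lambda_{j+1}(s)$, and Lemma \ref{lem:lift} applies. The final defect is at most $d+1+(n-3)(km+m)\leq2kmn$.
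\end{proof}

Put $y:=2km$. We need a long descending sequence with small norms. It is obtained by slowing down a Hardy computation, a device that goes back to H.~Friedman (see \cite{Smi85}).

\begin{lemma}\label{lem:slow}
There is a sequence $\omega^\beta>\xi_0>\dots>\xi_{M-1}$ with $M\geq F_\beta(y)-y$ and $\nm{\xi_p}\leq3y+p$ for all $p<M$.
\end{lemma}
\begin{proof}
Start with $\gamma_0=\{\omega^\beta\}(y)$ and $x_0=y$. As long as $\gamma_i>0$ put $\gamma_{i+1}=\{\gamma_i\}(x_i)$, and let $x_{i+1}$ be $x_i+1$ or $x_i$ according as $\gamma_i$ is a successor or a limit. We always have $h_{\gamma_i}(x_i)=F_\beta(y)$ and $x_i\leq y+i$. So it takes at least $F_\beta(y)-y$ steps to reach zero. By Lemmas \ref{lem:basic}(i) and \ref{lem:beta}(ii) we have $\nm{\gamma_0}\leq km+y$ and $\nm{\gamma_{i+1}}\leq\nm{\gamma_i}+y+i$.

Replace each $\gamma_i$ by the $y+i+1$ ordinals $\omega\cdot\gamma_i+v$ with $v=y+i,\dots,0$. They lie below $\omega^\beta$ because $\beta$ is infinite. If $P_i$ is the number of terms that precede them, then $\nm{\gamma_i}+i\leq\nm{\gamma_0}+P_i$ by induction. Hence
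\[\nm{\omega\cdot\gamma_i+v}\leq\nm{\gamma_i}+1+y+i\leq3y+P_i.\qedhere\]
\end{proof}

The numbers below $y^2$ are coloured separately, by classical constructions.

\begin{lemma}\label{lem:small}
For all but finitely many hard triples there is a colouring $\varphi$ of $[y^2]^n$ without homogeneous sets of size $m$, such that the following holds. If $k\geq3$ then $\varphi$ does not take the value $0$. If $k=2$ then $\varphi$ has no homogeneous set of size $n+1$ and colour $0$.
\end{lemma}
\begin{proof}
We give such colourings on $2^{k-1}$ points, on $\lfloor2^{n-2}/(n+1)\rfloor$ points and on $\lfloor2^{d/2}\rfloor$ points. With finitely many exceptions one of these numbers exceeds $y^2$. When $k\geq3$, the last two constructions use the colours $1$ and $2$.

First, colour a set by the highest binary digit, numbered from $1$ to $k-1$, in which its two least elements differ. For $x<x'<x''$ the pairs $x,x'$ and $x',x''$ give different digits. So no set of size $n+1$ is homogeneous.

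Secondly, choose one of two colours for each $n$-set at random. A set of size $n+1$ is homogeneous with probability $2^{-n}$, and it shares an $n$-set with at most $2^{n-2}$ others. The local lemma \cite{EL75} says that events of probability at most $p$ can be avoided simultaneously if each is independent of all but at most $1/(4p)$ others. So some colouring has no homogeneous set of size $n+1$.

The third construction is due to Erd\H os and Hajnal \cite{EH72}. In a random tournament on $\lfloor2^{d/2}\rfloor$ points, the expected number of transitive subtournaments of size $d+3$ is at most $2^{(d+3)d/2}\cdot2^{-(d+3)(d+2)/2}<1$. Fix a tournament that has none. Give an $n$-set the first colour if its three least elements form a cycle, and the second colour otherwise. Four points cannot have all their triples cyclic, so the first colour has no homogeneous set of size $n+1$. In a homogeneous $m$-set of the second colour, the $d+3$ least elements would span a transitive subtournament.
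\end{proof}

\begin{theorem}\label{thm:lower}
All but finitely many hard triples satisfy $W>F_\beta(2km)$.
\end{theorem}
\begin{proof}
Take $c$ and $s$ from Proposition \ref{prop:system}, normalized by $c(\emptyset)=0$. Take $\xi_p$, $M$ and $\varphi$ from the last two lemmas, and put $N=y^2+M\geq F_\beta(y)$. For $Y\subseteq N$ write $Y^*=\{\xi_p\mid y^2+p\in Y\}$. Colour $Y\in[N]^n$ by $c(Y^*)$ if $Y^*\neq\emptyset$, and by $\varphi(Y)$ otherwise. We show that this refutes $\ph(k,m,n,N)$. Let $H$ be homogeneous with $|H|\geq m$.

If $\min H=y^2+p$ with $p\geq0$, then (A) gives $|H|\leq3y+p+yn<y^2+p$. So $H$ is not large.

Otherwise we may shrink $H$ to its $m$ least elements, of which $t\geq1$ lie below $y^2$. We have $H^*\neq\emptyset$, because $\varphi$ has no homogeneous $m$-set. Every non-empty $Z\subseteq H^*$ with $n-t\leq|Z|\leq n$ has the form $Y^*$ for some $Y\in[H]^n$. As $c$ is flat, $H^*$ is $t$-uniform. It has $n+d-t$ elements, so (B) gives $t>s$. In particular some $Y^*$ with $Y\in[H]^n$ is a singleton, and $H$ has colour $0$. Thus $\varphi$ has the constant value $0$ on the $n$-subsets of a set of size $t$. Here $t\geq n$ if $k\geq3$, and $t\geq n+1$ if $k=2$. This contradicts the choice of $\varphi$.
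\end{proof}

\section{Ordinal Ranks for Counterexamples}\label{sect:upper}

In this section $k\geq2$ and $d\geq1$ are arbitrary. We assign ordinals to partial counterexamples, treating a set of small numbers as a parameter.

\begin{definition}\label{def:config}
For $j\geq1$, a \emph{$j$-configuration} is a triple $q=(S,X,f)$. Here the \emph{base} $S$ is a finite non-empty set of numbers, $X$ is a finite sequence of distinct numbers outside $S$, and $f:[S\cup X]^j\to k$. We require that every non-empty homogeneous set $H$ satisfies
\[|H|<j+d+\min H,\qquad\text{and}\qquad|H|<j+d\quad\text{if $H$ meets $S$}.\]
Put $|q|=|S\cup X|$. A \emph{successor of $q$ by $y$} is a $j$-configuration that is obtained by appending $y$ to $X$ and extending $f$.

A \emph{rank} is an assignment $o$ of ordinals to configurations with $o(q')<o(q)$ for every successor $q'$ of $q$. A \emph{weight} is an assignment $w$ such that, for each $y$, the natural sum of the $w(q')$ over all successors $q'$ of $q$ by $y$ is smaller than $w(q)$.
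\end{definition}

Successors have the same coloured base. So ranks and weights may be defined for some coloured bases only. For $\emptyset\neq A\subseteq S$ let $q^A$ be the configuration with base $A$ in which the elements of $S\setminus A$ have been placed in front of $X$, in increasing order.

\begin{lemma}\label{lem:weight}
Given a rank $o$, write $o(q)=\omega\cdot\eta+i$ with $i<\omega$ and put
\[w(q)=\omega^\eta\cdot B^i\qquad\text{with }B=1+k^{2^{|q|+i}}.\]
Then $w$ is a weight. If $\rho$ is a limit and $o(q)\leq\rho$ then $w(q)\leq2^\rho$, with strict inequality if $o(q)<\rho$.
\end{lemma}
\begin{proof}
There are at most $B-1$ successors by $y$. Those with a smaller value of $\eta$ contribute less than $\omega^\eta$ in total. A successor $q'$ with $o(q')=\omega\cdot\eta+i'$ has $i'<i$ and $|q'|+i'\leq|q|+i$, so its weight is at most $\omega^\eta\cdot B^{i-1}$. This shows that $w$ is a weight. The last claim is immediate.
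\end{proof}

Next we pass from weights in arity $j$ to arity $j+1$. Let $Q=(S,X,f)$ be a $(j+1)$-configuration with $|S|\geq j$. The \emph{link} of an entry $y$ of $X$ is the colouring $A\mapsto f(A\cup\{y\})$ of $[S]^j$. A colouring $g$ of $[S]^j$ is \emph{admissible} if $f(T)=\kappa$ holds whenever $T\in[S]^{j+1}$ and $g$ has the constant value $\kappa$ on $[T]^j$. We call $(S,\emptyset,g)$ the \emph{root} of $g$.

Fix an admissible $g$, and let $X_g$ be the subsequence of entries with link $g$. For $y$ in $X_g$ we select a subsequence $P(y)$. Run through the entries $x$ of $X_g$ that precede $y$. Select $x$ if $f(Z\cup\{x\})=f(Z\cup\{y\})$ holds for all $j$-sets $Z$ that consist of elements of $S$ and entries selected earlier. Put
\[\tau(y)=\bigl(S,\,P(y),\,Z\mapsto f(Z\cup\{y\})\bigr).\]

\begin{lemma}\label{lem:tree}
Each $\tau(y)$ is a $j$-configuration, and $\tau$ is injective. If $P(y)$ is empty then $\tau(y)$ is the root. If $x$ is the last entry of $P(y)$ then $\tau(y)$ is a successor of $\tau(x)$ by $x$.
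\end{lemma}
\begin{proof}
Let $H$ be homogeneous in $\tau(y)$ with colour $\kappa$ and $|H|\geq j$. We claim that every $(j+1)$-subset of $H\cup\{y\}$ has colour $\kappa$ under $f$. For subsets that contain $y$ this is clear, and for subsets of $S$ it follows from admissibility. In any other subset we may replace the last entry from $P(y)$ by $y$ without changing the colour. So the size conditions for $Q$ imply those for $\tau(y)$.

If $x$ lies in $P(y)$, then induction along $X_g$ shows that the same entries before $x$ are selected for $x$ and for $y$. So $\tau(x)$ is the restriction of $\tau(y)$ to the entries before $x$. Finally, if $x$ precedes $y$ and $\tau(x)=\tau(y)$, then $x$ is selected for $y$. This gives $x\in P(y)=P(x)$, which is absurd.
\end{proof}

Call a $j$-configuration \emph{open} if it is the root or a successor of some $\tau(x)$ by $x$, but is not itself a value of $\tau$. Given a weight $w$, let $v_g(Q)$ be the natural sum of the weights of the open configurations. When an entry $y$ with link $g$ is appended to $Q$, Lemma \ref{lem:tree} shows that $\tau(y)$ was open. It ceases to be open, and its successors by $y$ become open. Therefore:
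\begin{equation}\label{eq:drop}
\parbox{0.85\textwidth}{Appending an entry $y$ with link $g$ replaces the summand $w(\tau(y))$ of $v_g$ by a smaller ordinal. Entries with other links leave $v_g$ unchanged.}
\end{equation}
In particular $v_g(Q)$ is at most the weight of the root, and smaller if $X_g$ is non-empty. If the root is not a configuration then $X_g$ is empty and $v_g(Q)=0$.

When $|S|=j$, links are simply colours and all of them are admissible. In this case
\[u(Q):=v_0(Q)\oplus\dots\oplus v_{k-1}(Q)\]
is a rank. The following proof exploits the freedom to choose which small numbers form the base.

\begin{proposition}\label{prop:rank}
For $j\geq2$ there is a rank $o_j$ on the $j$-configurations $q=(S,X,f)$ with $|S|\geq j$, where we require $S$ to be homogeneous if $j=2$, such that:
\begin{enumerate}[label=(\roman*)]
\item If $S$ is homogeneous then $o_j(q)\leq\rho_j(|S|)$.
\item If $S$ is not homogeneous then $o_j(q)<\lambda_j(j-1)\cdot(k-1)$.
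\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Case $j=2$:} Consider first a $1$-configuration $q$ whose base is a singleton, and let $E_1,\dots,E_r$ be its non-empty colour classes. The expression
\[\omega\cdot(k-r)+\sum_{i\leq r}(d+\min E_i-|E_i|)\]
defines a rank. The weight from Lemma \ref{lem:weight} is below $\omega^{k-1}$ if $r\geq2$. If $r=1$ we call $q$ monochrome. Then $|q|\leq d$, and we redefine the weight of $q$ as $\omega^{k-1}\cdot(d+1-|q|)$. This is still a weight, since $q$ has at most one monochrome successor by a given number. The resulting rank $u$ on $2$-configurations with singleton base starts at $\omega^{k-1}\cdot kd$. By (\ref{eq:drop}), the coefficient of $\omega^{k-1}$ in $u$ drops whenever we append an entry $z$ for which $\tau(z)$ is monochrome.

Now let $q=(S,X,f)$ be a $2$-configuration in which $S$ is homogeneous with colour $\kappa$, and put $s=|S|$. If $X$ is empty we set $o_2(q)=\rho_2(s)$. Otherwise let $y$ be the first entry of $X$. Let $a\in S$ be least with $f(\{a,y\})\neq\kappa$, or $a=\min S$ if there is no such element. Set $o_2(q)=u(q^{\{a\}})$.

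For the $s-1$ entries $z\in S\setminus\{a\}$ the configuration $\tau(z)$ is monochrome. The same holds for $z=y$: either all pairs from $S\cup\{y\}$ have colour $\kappa$, or $y$ is the first entry with its link and $\tau(y)$ is a root. Hence $o_2(q)<\omega^{k-1}\cdot(kd-s+1)=\rho_2(s)$. So $o_2$ is a rank that satisfies (i).

\emph{Step from $j$ to $j+1$:} Use the weight that Lemma \ref{lem:weight} associates with $o_j$, and write $\lambda=\lambda_{j+1}(j)$. Roots with a base of size $j$ have weight at most $\lambda$. Since $\lambda$ is a power of $\omega$, any $(j+1)$-configuration $Q$ with a base of size $j$ satisfies
\begin{equation}\label{eq:u}
u(Q)\leq\lambda\cdot k,\qquad\text{and}\qquad u(Q)<\lambda\cdot(k-1)\quad\text{if two different links occur}.
\end{equation}
Now let $Q=(S,X,f)$ with $|S|\geq j+1$. Call $A\in[S]^j$ ambiguous if $f(A\cup\{z\})$ is not the same for all $z\in(S\cup X)\setminus A$.

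If there is an ambiguous set, take the shortest initial segment of $X$ for which there is one, and then the least ambiguous $A$ for that segment. Put $o_{j+1}(Q)=u(Q^A)$. By (\ref{eq:u}) this is smaller than $\lambda\cdot(k-1)$.

If there is no ambiguous set, then $S$ is homogeneous, say with colour $\kappa$. Every entry of $X$ has the constant link $g$ with value $\kappa$, and $g$ is admissible. Put
\[o_{j+1}(Q)=\lambda\cdot(k-1)+v_g(Q).\]
We have $v_g(Q)\leq\lambda_{j+1}(|S|)$. For $|S|<j+d$ this follows from (i) and Lemma \ref{lem:weight}. For $|S|=j+d$ the root is not a configuration and $v_g(Q)=0$.

Thus (i) and (ii) hold. When we pass to a successor, either we remain in the first case with the same $A$, or we remain in the second case, or we move from the second case to the first. In each situation $o_{j+1}$ decreases.
\end{proof}

The functions $o_j$, $v_g$ and $u$ are primitive recursive, uniformly in $j,k,d$. Indeed, there are only finitely many configurations of a given arity on the numbers below a given bound, and the tables of values are computed by recursion on $j$. For a fixed bound, all assertions above are primitive recursive statements about these tables. Their proofs use only finite induction and elementary ordinal arithmetic, so they can be carried out in $\isigma_1$.

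\begin{theorem}\label{thm:upper}
\begin{enumerate}[label=(\alph*)]
\item The theory $\isigma_1$ proves, for all $k\geq2$ and $m>n\geq3$: if $\exists_N\ph(k,m,n,N)$ fails, then a certain primitive recursive function (with parameters $k,m,n$) is an infinite descending sequence below $\lambda_n(n-1)\cdot k$.
\item All but finitely many hard triples satisfy $W\leq F_\beta^{k+2}(km)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f:[N]^n\to k$ be a counterexample to $\ph(k,m,n,N)$ with $N\geq m$. A set with at least $m$ elements is large if it contains a number below $m$. So $f$ induces an $n$-configuration on any non-empty base $S\subseteq m$ and any sequence of other numbers below $N$.

(a) For $m\leq t\leq N$ let $Q_t$ have the base $\{0,\dots,n-2\}$ and the sequence $n-1,\dots,t-1$. By (\ref{eq:drop}) and (\ref{eq:u}) the ordinals $u(Q_t)$ descend and lie below $\lambda_n(n-1)\cdot k$. If there are counterexamples for all $N$, let $\mu(t)$ be the maximum of $u(Q_t)$ over the counterexamples with $N=t$, for $t\geq m$. The function $\mu$ is primitive recursive. Restricting a counterexample that attains $\mu(t+1)$ shows $\mu(t+1)<\mu(t)$.

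(b) We first find ordinals
\[\omega^\beta\cdot(k+1)>\eta_0>\dots>\eta_{N-m},\]
such that $\eta_i$ is computed primitive recursively from the parameters and the restriction of $f$ to $[m+i]^n$. For $k\geq3$ take $\eta_i=u(Q_{m+i})$.

For $k=2$ note that the set $m$ is not homogeneous. So there are a set $A\in[m]^{n-1}$ and numbers $a_0,a_1<m$ outside $A$ such that $T_\kappa=A\cup\{a_\kappa\}$ has colour $\kappa$. Take the least such choice. Let $Q_{\kappa,i}$ have the base $T_\kappa$ and the sequence $m,\dots,m+i-1$. Every colouring $g$ of $[T_\kappa]^{n-1}$ with $g(A)=\kappa$ is admissible, so we can put
\[\eta_i=\bigoplus_{\kappa<2}\ \bigoplus_{g(A)=\kappa}v_g(Q_{\kappa,i}).\]
A new entry $y$ lowers one of the summands with $\kappa=f(A\cup\{y\})$, so the $\eta_i$ descend. The two constant colourings $g$ contribute at most $2^{\rho_{n-1}(n)}=\omega^\beta$ each. By Proposition \ref{prop:rank}(ii), which applies since $n-1\geq3$, every other $g$ contributes less than $\omega^\beta$. Hence $\eta_0<\omega^\beta\cdot3$.

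In both cases there is an absolute constant $b\geq1$ with $\nm{\eta_i}\leq F_{b-1}(km+i)$. Discarding finitely many triples we may assume $km>b$. Put $z_i=F_b^{i+1}(km)$ and $\zeta_i=\omega^b\cdot\eta_i$. Then
\[z_i\geq F_b(km+i)\geq F_{b-1}(km+i)+km\geq\nm{\eta_i}+b+1\geq\nm{\zeta_i+\omega^b}.\]
For $i<N-m$ we have $\zeta_{i+1}+\omega^b\leq\zeta_i$, so Lemma \ref{lem:basic}(ii) gives
\[h_{\zeta_i+\omega^b}(z_i)=h_{\zeta_i}(z_{i+1})\geq h_{\zeta_{i+1}+\omega^b}(z_{i+1}).\]
Since $\beta$ is infinite we also have $\zeta_0+\omega^b\leq\omega^\beta\cdot(k+1)$ and $z_0\leq F_\beta(km)$. Altogether
\[F_\beta^{k+2}(km)\geq h_{\omega^\beta\cdot(k+1)}(z_0)\geq h_{\zeta_0+\omega^b}(z_0)\geq z_{N-m+1}>N.\]
So there is no counterexample with $N=F_\beta^{k+2}(km)$.
\end{proof}

\end{document}
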